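\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assum}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{open}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Phase diagram for the Alzheimer random walk]{Log-periodic limit theorems and phase diagram\\ for the Alzheimer random walk\\ with regularly varying memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

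\begin{abstract}
We study elephant random walks which recall their past through a scale invariant profile. The main example is the Alzheimer random walk. At time $n$, it picks one of its first $fn$ steps, and repeats it with probability $p$ or reverses it otherwise.

We prove the formula for its Hurst exponent and the two critical curves conjectured by da Silva, Viswanathan, Ferreira and Cressoni in 2007, and we find the limit in every regime. Below the lower curve, the walk divided by a power $n^\theta$, $\theta>1/2$, almost surely approaches a sinusoid in $\log n$ with a random nonzero amplitude. It is then superdiffusive but recurrent, with $n^{1-\theta+o(1)}$ zeros up to time $n$. On the lower curve, the limit is a log-periodic Gaussian process. Contrary to the prediction, the second moment there does not oscillate to leading order.

These results follow from theorems for profiles of bounded variation and regularly varying memory weights. Each relevant root of a characteristic equation carries a complex martingale. The boundedness of its quadratic variation decides whether the root contributes an almost sure term.
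\end{abstract}

\subjclass[2020]{Primary 60K50; Secondary 60F15, 60F17, 60G42.}
\keywords{elephant random walk, amnestically induced persistence, log-periodicity, functional limits, recurrence, regular variation}
\maketitle

\section{Introduction}
The steps of a simple random walk carry no information about one another. In the \textit{Elephant Random Walk (ERW)} of Sch\"utz and Trimper~\cite{ST}, each step is instead derived from an earlier one. We describe the dynamics for a general rule of recollection. The first step $X_1\in\{-1,1\}$ has an arbitrary law. For $n\ge1$, a \textit{recollection epoch} $\beta_{n+1}$ is drawn from $\{1,\dots,n\}$ with mass function $\pi_n$, and
\[
X_{n+1}=\alpha_{n+1}X_{\beta_{n+1}},\qquad \PP(\alpha_{n+1}=1)=p=1-\PP(\alpha_{n+1}=-1).
\]
The variables $X_1,\alpha_2,\beta_2,\alpha_3,\beta_3,\dots$ are independent, and the walk is $S_n=X_1+\dots+X_n$. We exclude the trivial value $p=1$ of the \textit{memory parameter} and write $a=2p-1\in[-1,1)$. The feedback is called positive or negative according to the sign of $a$.

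For uniform $\pi_n$, the walk is diffusive exactly when $p<3/4$; see~\cite{BB,Bercu}. Cressoni, da Silva and Viswanathan~\cite{CSV} let the walker forget the recent past, by taking $\pi_n$ uniform on $\{1,\dots,m_n\}$, where $m_n=fn+O(1)$ and $0<f<1$. This is the \textit{Alzheimer Random Walk (ARW)}. In their simulations with small $f$, even negative feedback produced superdiffusion, together with oscillations periodic in $\log n$. They named the effect \textit{amnestically induced persistence}. Kenkre~\cite{Kenkre} solved a continuous time approximation for the first moment, whose growth exponents are the roots of
\begin{equation}\label{eq:alz}
z=af^{z-1}.
\end{equation}
Let $\delta$ be the largest real part of a root. Da Silva, Viswanathan, Ferreira and Cressoni~\cite{SVFC} conjectured that the \textit{Hurst exponent} $H$, defined by $\E S_n^2=n^{2H+o(1)}$, is
\begin{equation}\label{eq:conj}
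H=\max(\delta,1/2).
\end{equation}
This led them to two critical curves in the $(f,p)$ plane. On the lower one, they predicted that $\E S_n^2$ behaves like $c_1n\log n\,\sin^2(c_2\log n+c_3)$. Their derivation rests on an ansatz for the second moment. We know of no proof of~\eqref{eq:conj}, and of no limit theorem for the ARW.

Rigorous work on restricted memory was begun by Gut and Stadtm\"uller~\cite{GS1}. The threshold $3/4$ obtained in~\cite{GS2,AE} for a growing remote memory concerns a triangular array, in which the remembered block is frozen once the time horizon is chosen; see~\cite{RTT}. That is a different process from the ARW. Following~\cite{Laulin,BL}, Majumdar and Maulik~\cite{MM} took $\pi_n(k)$ proportional to a regularly varying sequence. They showed that the mode of convergence is decided by the boundedness of the quadratic variation of one martingale. Hu and Xue~\cite{HX} recently found the three regimes of the walk which remembers its \emph{last} $\floor{cn}$ steps, by comparison with a delay differential equation. In these models, at most one exponent matters and it is real.

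We work in a class which contains the ARW, the walk of~\cite{HX} and, for $\pm1$ steps and index $\gamma>-1/2$, the walk of~\cite{MM}. Let the \textit{memory sequence} $\{\mu_n\}$ be positive and regularly varying of index $\gamma>-1/2$, and put $\nu_n=\sum_{k=1}^n\mu_k$. Let the \textit{profile} $\varphi$ be a probability density on $(0,1)$ of bounded variation. Throughout, we assume
\begin{equation}\label{eq:profile}
\sum_{k=1}^n\Big|\pi_n(k)-\int_{\nu_{k-1}/\nu_n}^{\nu_k/\nu_n}\varphi(u)\,du\Big|=O(1/n).
\end{equation}
The ARW has $\mu_n\equiv1$ and $\varphi=f^{-1}\mathbf 1_{(0,f)}$, while~\cite{MM} has $\varphi\equiv1$.

\subsection{Main contributions}
We prove~\eqref{eq:conj} and obtain the limit of the ARW for every $f$ and $p$. Log-periodic superdiffusion turns out to be a property of almost every path. We also classify recurrence, count the zeros in the log-periodic phase, and disprove the predicted oscillation of the critical second moment. Below the leading order, we find further critical curves, whose number grows without bound as $f\downarrow0$.

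The guiding idea comes from~\cite{MM}. There, the walk is split into a diffusive part and a regularly varying multiple of a martingale, and the limit is read off from the quadratic variation of the latter. For a general profile, the one step recursion behind this splitting is not available. We measure time by $\nu_n$ instead. The steps then solve a convolution equation, up to an error of order $1/n$ on every path, and the poles of its resolvent supply the martingales.

Several other ideas have precedents. Expansions over complex roots, with a Gaussian remainder, are known for P\'olya urns~\cite{Janson} and for general branching processes~\cite{IKM}. Scale invariant attachment rules were studied for trees in~\cite{DFF}. A representation by weighted martingale differences, together with Laplace inversion, is used in~\cite{HX}. Gaussian fluctuations around the superdiffusive limit of the ERW are due to Kubota and Takei~\cite{KT}. The use of a conditional central limit theorem to exclude atoms appears in~\cite{AMS}.

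\subsection{Notations and Conventions}
Constants $C$, $c$ and those in $O(\cdot)$ are nonrandom unless stated otherwise. Empty sums are $0$, and $x_n\sim y_n$ means $x_n/y_n\to1$, also for complex sequences. We write $\|\cdot\|_2$ for the $L^2(\PP)$ norm and $\to_{\rm w}$ for weak convergence, which for processes is in $D([0,\infty))$ with the Skorohod topology. The variables $Z$ and $Z'$ are independent and standard normal. The Mellin transform of $h$ is $\widehat h(z)=\int_0^\infty u^{z-1}h(u)\,du$, where functions on $(0,1)$ are extended by zero. For Karamata's theorem, Potter's bounds and the uniform convergence theorem, see~\cite[Section 1.5]{BGT}.

Let $\F_n=\sigma(X_1,\dots,X_n)$. The \textit{drift} is $D_n=\E(X_{n+1}|\F_n)$, which equals $a\sum_k\pi_n(k)X_k$ for $n\ge1$. We put $\Delta_k=X_k-D_{k-1}$ and $L_n=\sum_{k=1}^n\Delta_k$. Thus $|\Delta_k|\le2$ and $\E(\Delta_k^2|\F_{k-1})=1-D_{k-1}^2$.

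\subsection{Outline of the article}
The results are stated in Section~\ref{sec:results}, and the decomposition of the walk is derived in Section~\ref{sec:dec}. Sections~\ref{sec:as},~\ref{sec:weak} and~\ref{sec:rec} treat almost sure limits, weak limits and recurrence respectively. Section~\ref{sec:ex} specializes to the ARW and gives further examples. Estimates for regularly varying sequences are collected in the appendix.

\section{Main Results}\label{sec:results}
For $\re z>0$, let $\Phi(z)=\widehat\varphi(z)$. Define
\[
b(z)=(\gamma+1)z-\gamma,\qquad \theta_c=\frac{\gamma+1/2}{\gamma+1},\qquad \Lambda=\{z:\re z\ge\theta_c,\ a\Phi(z)=1\},
\]
so that $b(\theta_c)=1/2$. By Lemma~\ref{lem:roots}, the set $\Lambda$ is finite and lies in $\{\re z<1\}$. The three theorems below are stated under the following assumption.

\begin{assum}\label{ass}
Every $\lambda\in\Lambda$ is a simple root. We put $c_\lambda=-1/(a\Phi'(\lambda))$.
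\end{assum}

For a given profile, this excludes at most finitely many $p$ (Lemma~\ref{lem:roots}). For the ARW it excludes none (Section~\ref{sec:ex}).

For $\re z<1$, define
\[
w_k(z)=\int_{\nu_{k-1}}^{\nu_k}s^{-z}\,ds,\qquad M_n(z)=\sum_{k=1}^nw_k(z)\Delta_k,\qquad \eta_n(z)=\sum_{j=1}^{n-1}\nu_j^{z-1}.
\]
The variance scale $\sum_{k\le n}|w_k(z)|^2$ of the martingale $M_n(z)$ is bounded when $\re z>\theta_c$. On the line $\re z=\theta_c$, it is comparable to the slowly varying sequence
\[
v_n^2=\sum_{k=1}^n\mu_k^2\nu_k^{-2\theta_c}.
\]
Let $\Lambda_c=\{\lambda\in\Lambda:\re\lambda=\theta_c\}$. The roots with bounded variance scale form the set $\Lambda_*$, which equals $\Lambda$ if $\{v_n\}$ is bounded and $\Lambda\setminus\Lambda_c$ otherwise. When $\Lambda\neq\emptyset$, put $\theta=\max_{\lambda\in\Lambda}\re\lambda$. Each $\lambda\in\Lambda_*$ has a random \textit{amplitude} $W_\lambda$, defined in~\eqref{eq:W}, with $W_{\bar\lambda}=\overline{W_\lambda}$.

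\begin{theorem}[Almost sure and $L^2$ limit]\label{thm:as}
Let $\Lambda_*\ne\emptyset$.
\begin{enumerate}[label=(\alph*)]
\item Almost surely and in $L^2$,
\[
\frac{S_n}{n\nu_n^{\theta-1}}-\sum_{\lambda\in\Lambda,\ \re\lambda=\theta}\frac{W_\lambda}{b(\lambda)}\,\nu_n^{i\im\lambda}\to0.
\]
\item Let $\lambda\in\Lambda_*$ and $\zeta\in\mathbb C\setminus\{0\}$, with $\zeta$ real if $\lambda$ is real. Then $\re(\zeta W_\lambda)$ has no atoms and is not Gaussian. In particular, $W_\lambda\ne0$ almost surely.
\end{enumerate}
\end{theorem}

We next remove all the almost sure terms and consider
\[
T_n=S_n-\sum_{\lambda\in\Lambda_*}W_\lambda\eta_n(\lambda),
\]
which is $S_n$ itself when $\Lambda_*=\emptyset$. Put $\tilde v_n=v_n$ if $\{v_n\}$ is unbounded, and $\tilde v_n=(v_\infty^2-v_n^2)^{1/2}$ otherwise. The spatial normalization is
\[
\sigma_n=\sqrt n\quad\text{if }\Lambda_c=\emptyset,\qquad \sigma_n=n\nu_n^{\theta_c-1}\tilde v_n\quad\text{if }\Lambda_c\ne\emptyset.
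\]
By Lemmas~\ref{lem:w} and~\ref{lem:orth}, $\{\sigma_n\}$ is regularly varying of index $1/2$, and $\sigma_n/\sqrt n\to\infty$ in the second case.

\begin{theorem}[Gaussian functional limit in every regime]\label{thm:weak}
We have $T_{\floor{n\cdot}}/\sigma_n\to_{\rm w}\mathcal G$, where $\mathcal G$ is a continuous centered Gaussian process with $\mathcal G(0)=0$ and covariance kernel
\[
\Gamma(s,t)=\begin{cases}
\displaystyle\frac{\sqrt{st}}{2\pi}\int_{\mathbb R}\frac{(s/t)^{iy}\,dy}{(\frac14+y^2)\,\big|1-a\Phi\big(\theta_c+\frac{iy}{\gamma+1}\big)\big|^2},&\text{if }\Lambda_c=\emptyset,\\[3ex]
\displaystyle\sqrt{st}\sum_{\lambda\in\Lambda_c}\Big|\frac{c_\lambda}{b(\lambda)}\Big|^2(s/t)^{i\im b(\lambda)},&\text{if }\Lambda_c\ne\emptyset.
\end{cases}
\]
Moreover, $\E T_n^2/\sigma_n^2\to\Gamma(1,1)\in(0,\infty)$.
\end{theorem}

\begin{theorem}[Recurrence and number of zeros]\label{thm:rec}\leavevmode
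\begin{enumerate}[label=(\alph*)]
\item If $a>0$ and $\Lambda_*\ne\emptyset$, then $|S_n|\to\infty$ almost surely. In all other cases, the walk almost surely visits every integer infinitely often.
\item Suppose that $\theta>\theta_c$ and that the roots with real part $\theta$ form one nonreal conjugate pair. Then, almost surely, $\#\{k\le n:S_k=0\}=n^{1-b(\theta)+o(1)}$.
\end{enumerate}
\end{theorem}

For the ARW, everything is explicit. Put $\ell=\log(1/f)$. For integers $j\ge0$, let $\omega_j\ge0$ solve $\ell\omega+\arctan(2\omega)=j\pi$, and set
\[
a_j=\sqrt{f(\tfrac14+\omega_j^2)},\qquad p_+=\frac{1+a_0}2=\frac12+\frac{\sqrt f}4,\qquad p_-=\frac{1-a_1}2.
\]
We have $p_-\ge0$ exactly when $f\le f_*$, where $f_*\approx0.3284$ solves $a_1=1$.

\begin{corollary}[Phase diagram of the ARW]\label{cor}
For the ARW with $f\in(0,1)$ and $p\in[0,1)$, the conjecture~\eqref{eq:conj} holds. The walk is transient if $p>p_+$ and recurrent otherwise. Further:
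\begin{enumerate}[label=(\alph*)]
\item If $p>p_+$, then $S_n/n^\theta$ converges almost surely and in $L^2$ to a nonzero, non-Gaussian limit. Here $\theta\in(1/2,1)$ is the positive root of~\eqref{eq:alz}.
\item If $p=p_+$, then $(S_{\floor{nt}}/\sqrt{n\log n}:t\ge0)\to_{\rm w}(\sqrt t\,Z/(1+\ell/2):t\ge0)$.
\item If $p_-<p<p_+$, then $S_{\floor{n\cdot}}/\sqrt n\to_{\rm w}\mathcal G$, with
\[
\Gamma(s,t)=\frac{\sqrt{st}}{2\pi}\int_{\mathbb R}\frac{(s/t)^{iy}\,dy}{|\frac12+iy-af^{-1/2+iy}|^2}.
\]
\item If $p=p_-$, then, with $\varsigma^2=2/((1+\ell/2)^2+\ell^2\omega_1^2)$, we have $\E S_n^2\sim\varsigma^2n\log n$ and
\[
\Big(\frac{S_{\floor{nt}}}{\sqrt{n\log n}}:t\ge0\Big)\to_{\rm w}\Big(\varsigma\sqrt t\,\big(Z\cos(\omega_1\log t)+Z'\sin(\omega_1\log t)\big):t\ge0\Big).
\]
\item If $p<p_-$, let $\theta+i\omega$, with $\omega>0$, be the root of~\eqref{eq:alz} with the largest real part. Then $\theta\in(1/2,1)$, and there are random variables $A>0$ and $\Theta$ such that
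\[
S_n/n^\theta-A\cos(\omega\log n+\Theta)\to0\quad\text{almost surely and in $L^2$.}
\]
Almost surely, the walk has $n^{1-\theta+o(1)}$ zeros up to time $n$.
\end{enumerate}
\end{corollary}

\begin{remark}
The curves $p=p_\pm$ are those predicted in~\cite[(11), (13)]{SVFC}. On the lower curve, the paths of the limit oscillate, but with a uniformly distributed phase. This is why the predicted factor $\sin^2$ is absent from the second moment. The diagram in~\cite{SVFC} also divides the diffusive region according to oscillations of $\E S_n$. These are of order $o(\sqrt n)$ and are not studied here.
\end{remark}

\begin{remark}
The proof of Corollary~\ref{cor} shows that, for the ARW, $\Lambda_c\ne\emptyset$ exactly when $a=(-1)^ja_j$ for some $j$. Thus $T_n$ is of order $\sqrt{n\log n}$ on each of these curves, and of order $\sqrt n$ off them. For $a>a_2$, the expansion of $S_n$ contains log-periodic terms of larger order than $\sqrt n$, although the feedback is positive.
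\end{remark}

\section{Martingale Decomposition of the Walk}\label{sec:dec}
We first state four preliminary results and then prove them. The asymptotics of $w_n$ and $\eta_n$ from Lemma~\ref{lem:w} are used freely from now on. In particular, $|w_n(z)|$ is regularly varying of index $-\re b(z)$, and $|\nu_n^{z-1}w_n(z)|\le C/n$.

\begin{lemma}\label{lem:roots}
We have $|\Phi(z)|\le C/|z|$ for $\re z>0$. The set $\Lambda$ is finite, is closed under conjugation and lies in $\{\re z<1\}$. There is $\theta_0\in(0,\theta_c)$ such that $a\Phi(z)\ne1$ for $\theta_0\le\re z<\theta_c$. If $a<0$, no root is real. If $a>0$ and $\Lambda\ne\emptyset$, then $\theta$ is the only root with real part $\theta$. Finally, Assumption~\ref{ass} fails for at most finitely many $a$.
\end{lemma}

The next lemma describes the resolvent for the convolution $(g\star h)(u)=\int_u^1g(u/v)h(v)\,dv/v$.

\begin{lemma}\label{lem:res}
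There is a real integrable function $r$ on $(0,1)$, with $r=a\varphi+a\varphi\star r$ almost everywhere, of the form
\[
r(u)=\sum_{\lambda\in\Lambda}c_\lambda u^{-\lambda}+r_0(u),\qquad |r_0(u)|\le Cu^{-\theta_0}.
\]
The function $r_0$ is real and continuous off a countable set, and
\begin{equation}\label{eq:r0}
1+\widehat{r_0}(z)+\sum_{\lambda\in\Lambda}\frac{c_\lambda}{z-\lambda}=\frac1{1-a\Phi(z)},\qquad\re z>\theta_0,\ z\notin\Lambda.
\end{equation}
\end{lemma}

Fix $\kappa$ with $\max(0,b(\theta_0))<\kappa<1/2$. With $I_k=(\nu_{k-1},\nu_k]$, put
\[
\rho_{n,k}=\frac1{\nu_n}\int_{I_k}r_0(s/\nu_n)\,ds,\qquad R_n=\sum_{k=1}^n\rho_{n,k}\Delta_k.
\]
The sequence $\{\nu_n^{1-\theta_0}\}$ has index $1-b(\theta_0)>1-\kappa$. So Potter's bounds give, for $1\le k\le n$,
\begin{equation}\label{eq:rho}
|\rho_{n,k}|\le\frac1{\nu_n}\int_{I_k}|r_0(s/\nu_n)|\,ds\le\frac Ck\Big(\frac{\nu_k}{\nu_n}\Big)^{1-\theta_0}\le Cn^{\kappa-1}k^{-\kappa}.
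\end{equation}

\begin{proposition}\label{prop:drift}
There are bounded random variables $V_\lambda$, with $V_{\bar\lambda}=\overline{V_\lambda}$, such that
\begin{equation}\label{eq:drift}
D_n=\sum_{\lambda\in\Lambda}c_\lambda\nu_n^{\lambda-1}\big(M_n(\lambda)+V_\lambda\big)+R_n+O(n^{\kappa-1}).
\end{equation}
Each $V_\lambda$ is within $C|w_n(\lambda)|$ of an $\F_n$-measurable variable. Also, $\E D_n^2\to0$.
\end{proposition}

\begin{lemma}\label{lem:clt}
Let $u_{n,k}$ be real numbers with $\sup_k|u_{n,k}|\to0$ and $\sum_ku_{n,k}^2\to s^2<\infty$. Let $l_n\ge0$ be integers with $u_{n,k}=0$ for $k\le l_n$, and put $Y_n=\sum_ku_{n,k}\Delta_k$. Then $\E Y_n^2\to s^2$ and, for every real $y$, $\E(e^{iyY_n}|\F_{l_n})\to e^{-s^2y^2/2}$ in $L^1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:roots}]
Integration by parts gives $z\Phi(z)=-\int_{(0,1]}u^z\,d\varphi(u)$, and hence the bound. Every root has $|\Phi(z)|\ge1$. So the roots with $\re z\ge\theta_c/2$ lie in a compact set and, $\Phi$ being analytic and nonconstant, are finite in number. This yields $\theta_0$. Likewise, $\Phi'$ has finitely many zeros in $\{\re z\ge\theta_c,\ |\Phi|\ge1\}$, and each of them is a root for at most one $a$.

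Clearly $\Phi(\bar z)=\overline{\Phi(z)}$. On $(0,\infty)$, the function $\Phi$ is positive and strictly decreasing, with $\Phi(1)=1$. As $\varphi$ is a density, $|\Phi(z)|<\Phi(\re z)$ for nonreal $z$. Since $|a|\le1$ and $a\ne1$, no root has $\re z\ge1$. If $a<0$, no root is real. If $a>0$ and $\lambda$ is a nonreal root, then $a\Phi(\re\lambda)>1>a\Phi(1)$, so there is a real root larger than $\re\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:res}]
Since $\Phi(2)<1$, the series $r=\sum_{j\ge1}a^j\varphi^{\star j}$ converges in $L^1(u\,du)$ and solves the convolution equation. For $\re z\ge2$, the Mellin transform of $r-a\varphi$ is $F=a^2\Phi^2/(1-a\Phi)$. In $\{\re z\ge\theta_0\}$, we have $F(z)=O(|z|^{-2})$ as $|z|\to\infty$, and the only singularities of $F$ are simple poles at $\lambda\in\Lambda$, with residues $c_\lambda$. We invert the transform on $\re z=2$ and move the line of integration. After a change of $r$ on a null set,
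\[
r(u)=a\varphi(u)+\sum_{\lambda\in\Lambda}c_\lambda u^{-\lambda}+\frac{u^{-\theta_0}}{2\pi}\int_{\mathbb R}F(\theta_0+iy)u^{-iy}\,dy.
\]
The last integral is a bounded continuous function of $u$, and $\varphi$ has bounded variation. This gives the properties of $r_0$. Integrability of $r$ follows from $\re\lambda<1$. The identity~\eqref{eq:r0} holds for $\re z\ge2$ and extends by analytic continuation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:drift}]
For bounded measurable $h$ on $(0,\infty)$, let $Kh(t)=a\int_0^1h(ut)\varphi(u)\,du$. Define $x(s)=X_k$ for $s\in I_k$. By~\eqref{eq:profile},
\begin{equation}\label{eq:DK}
D_n=Kx(\nu_n)+O(1/n).
\end{equation}
The function $y\mapsto e^y\varphi(e^y)$ has bounded variation on $\mathbb R$, so translation by $y_0$ changes it by at most $C|y_0|$ in $L^1(\mathbb R)$. Hence $|Kx(t)-Kx(s)|\le C|\log(t/s)|$. Put $g=x-Kx$. Then, for $s\in I_k$,
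\begin{equation}\label{eq:g}
g(s)=\Delta_k+e(s),\qquad\text{where}\quad e(s)=D_{k-1}-Kx(s)=O(1/k).
\end{equation}
For $k\ge2$, the bound uses~\eqref{eq:DK} and $\log(\nu_k/\nu_{k-1})\le C/k$. For $k=1$, it is trivial. Note that $e(s)$ is $\F_k$-measurable for $s\in I_k$.

We claim that
\begin{equation}\label{eq:solve}
Kx(t)=\int_0^1g(ut)r(u)\,du.
\end{equation}
Both sides are bounded solutions $y$ of $y=Kg+Ky$, so their difference $h$ satisfies $h=Kh$. On $I_1$, the function $x$ is constant, and hence so are $g$ and $h$. Thus $h=ah$ on $I_1$, and $h$ vanishes there. With $U_1,U_2,\dots$ independent of density $\varphi$, we get
\[
|h(t)|=|K^jh(t)|\le\sup|h|\cdot\PP(tU_1\cdots U_j>\nu_1)\to0\qquad(j\to\infty),
\]
which proves the claim.

Define $V_\lambda=\int_0^\infty s^{-\lambda}e(s)\,ds$. The part of this integral over $(0,\nu_n]$ is $\F_n$-measurable. By Karamata's theorem, the rest has modulus at most $C\sum_{k>n}w_k(\re\lambda)/k\le C|w_n(\lambda)|$. Now take $t=\nu_n$ in~\eqref{eq:solve}, and insert Lemma~\ref{lem:res} and~\eqref{eq:g}. The term $c_\lambda u^{-\lambda}$ contributes
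\[
c_\lambda\nu_n^{\lambda-1}\int_0^{\nu_n}s^{-\lambda}g(s)\,ds=c_\lambda\nu_n^{\lambda-1}\big(M_n(\lambda)+V_\lambda\big)+O(1/n).
\]
By~\eqref{eq:rho}, the term $r_0$ contributes $R_n+O(n^{\kappa-1}\sum_kk^{-\kappa-1})$. With~\eqref{eq:DK}, this proves~\eqref{eq:drift}.

Finally, $\|R_n\|_2\le Cn^{-1/2}$ by~\eqref{eq:rho}, and $\|M_n(\lambda)\|_2\le Cv_n$. Since $\{v_n\}$ is slowly varying and $\re\lambda<1$, we get $\|D_n\|_2\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clt}]
As $\E D_k^2\to0$, we have $\sum_ku_{n,k}^2\E D_{k-1}^2\to0$, which gives the limit of $\E Y_n^2$. For the second claim, we may take $y=1$. By Taylor's formula, for $|u|\le1$,
\[
\big|\E(e^{iu\Delta_k}|\F_{k-1})-e^{-u^2/2}\big|\le C(u^2D_{k-1}^2+|u|^3).
\]
Apply this to the increments in $m\ge l_n$ of $\exp(i\sum_{k\le m}u_{n,k}\Delta_k-\frac12\sum_{k>m}u_{n,k}^2)$, and sum. We obtain
\[
\E\big|\E(e^{iY_n}|\F_{l_n})-e^{-\frac12\sum_ku_{n,k}^2}\big|\le C\sum_k\big(u_{n,k}^2\E D_{k-1}^2+|u_{n,k}|^3\big)\to0.\qedhere
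\]
\end{proof}

We can now decompose the walk. For $\lambda\in\Lambda_*$, the martingale $M_n(\lambda)$ converges almost surely and in $L^2$, and we set
\begin{equation}\label{eq:W}
W_\lambda=c_\lambda\big(M_\infty(\lambda)+V_\lambda\big),\qquad N_n(\lambda)=M_n(\lambda)-M_\infty(\lambda).
\end{equation}
For $\lambda\in\Lambda\setminus\Lambda_*$, set $N_n(\lambda)=M_n(\lambda)+V_\lambda$. Since $S_n=L_n+\sum_{j=0}^{n-1}D_j$, summing~\eqref{eq:drift} gives
\begin{equation}\label{eq:dec}
T_n=L_n+\sum_{j=1}^{n-1}Q_j+O(n^\kappa),\qquad Q_j=R_j+\sum_{\lambda\in\Lambda}c_\lambda\nu_j^{\lambda-1}N_j(\lambda).
\end{equation}
For $\lambda\notin\Lambda_c$, Karamata's theorem gives $\|N_j(\lambda)\|_2^2\le\sum_{k>j}|w_k(\lambda)|^2\le Cj|w_j(\lambda)|^2$. For $\lambda\in\Lambda_c$, we have $\|N_j(\lambda)\|_2\le C\tilde v_j$. Therefore
\begin{equation}\label{eq:bounds}
\|R_j\|_2\le Cj^{-1/2},\qquad\|\nu_j^{\lambda-1}N_j(\lambda)\|_2\le\begin{cases}Cj^{-1/2},&\lambda\notin\Lambda_c,\\ C\sigma_j/j,&\lambda\in\Lambda_c.\end{cases}
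\end{equation}
Together with Doob's inequality for $L_n$, this yields
\begin{equation}\label{eq:max}
\|Q_j\|_2\le C\sigma_j/j,\qquad\big\|\max_{k\le n}|T_k|\big\|_2\le C\sigma_n.
\end{equation}

\section{Almost Sure Limits when a Variance Scale is Bounded}\label{sec:as}
\begin{proof}[Proof of Theorem~\ref{thm:as}]
(a) Put $A_n=n\nu_n^{\theta-1}$, which is regularly varying of index $b(\theta)$. As $\Lambda_*\neq\emptyset$, all roots with real part $\theta$ belong to $\Lambda_*$. By Lemma~\ref{lem:w}, it suffices to show that $T_n/A_n\to0$ almost surely and in $L^2$.

If $\theta>\theta_c$, then $b(\theta)>1/2$, and~\eqref{eq:max} gives $\sum_lA_{2^l}^{-2}\,\E\max_{k\le2^l}T_k^2<\infty$. Both convergences follow, since $A_n$ is comparable to $A_{2^l}$ for $2^{l-1}<n\le2^l$.

If $\theta=\theta_c$, then $\{v_n\}$ is bounded and $\Lambda=\Lambda_c=\Lambda_*$. As $1/A_n$ is comparable to $\mu_n\nu_n^{-\theta_c}$, we have $\sum_nA_n^{-2}<\infty$, and so $\sum_l2^lA_{2^l}^{-2}<\infty$. The part $L_n+\sum_{j<n}R_j+O(n^\kappa)$ of~\eqref{eq:dec} has running maximum $O(\sqrt n)$ in $L^2$, so the same dyadic argument applies to it. The remaining part is at most $C\sum_\lambda\sum_{j<n}\nu_j^{\theta-1}|N_j(\lambda)|$. Since $N_j(\lambda)\to0$ almost surely and in $L^2$, this is $o(A_n)$ in both senses by the Toeplitz lemma.

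(b) Replacing $\zeta$ by $\zeta/c_\lambda$, we consider $Y=\re(\zeta(M_\infty(\lambda)+V_\lambda))$. Write $w_k=w_k(\lambda)$ and $s_n^2=\sum_{k>n}(\re(\zeta w_k))^2$. The terms with $n<k\le2n$ show that $s_n^2\ge cn|w_n|^2$ for large $n$. For real $\lambda$, this is clear. For nonreal $\lambda$, it follows from $w_{\floor{nt}}/w_n\to t^{-b(\lambda)}$ and
\[
\inf_{|\zeta'|=1}\int_1^2\big(\re(\zeta't^{-b(\lambda)})\big)^2\,dt>0.
\]
Hence Lemma~\ref{lem:clt} applies to $Y_n=s_n^{-1}\sum_{k>n}\re(\zeta w_k)\Delta_k$, with $l_n=n$. By Proposition~\ref{prop:drift}, we have $Y=Y_n'+s_n(Y_n+O(n^{-1/2}))$, where $Y_n'$ is $\F_n$-measurable. Esseen's inequality~\cite{Esseen} states that $\sup_x\PP(|\xi-x|\le\epsilon)\le C\epsilon\int_{-1/\epsilon}^{1/\epsilon}|\E e^{iy\xi}|\,dy$ for any real random variable $\xi$, with an absolute constant $C$. Applying it conditionally on $\F_n$, we get, for all real $x$ and $\epsilon>0$,
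\[
\PP(Y=x)\le\limsup_nC\epsilon\int_{-1/\epsilon}^{1/\epsilon}\E\big|\E(e^{iyY_n}|\F_n)\big|\,dy\le C\epsilon\sqrt{2\pi}.
\]
So $Y$ has no atoms. Next, $M_n(\lambda)+V_\lambda$ is bounded for each $n$, while Azuma's inequality gives
\[
\PP\big(|M_\infty(\lambda)-M_n(\lambda)|>x\big)\le4\exp\Big(-\frac{x^2}{16\sum_{k>n}|w_k|^2}\Big).
\]
As $n$ is arbitrary, $x^{-2}\log\PP(|Y|>x)\to-\infty$. No nondegenerate Gaussian law has this property.
\end{proof}

\section{Process Weak Convergence}\label{sec:weak}
The finite dimensional distributions are handled by the following proposition, which we prove separately in the two cases.

\begin{proposition}\label{prop:fdd}
Let $t_1,\dots,t_m>0$ and $y_1,\dots,y_m\in\mathbb R$. There are real numbers $u_{n,k}$ such that
\[
\Big\|\frac1{\sigma_n}\sum_{h}y_hT_{\floor{nt_h}}-\sum_ku_{n,k}\Delta_k\Big\|_2\to0,
\]
with $\sup_k|u_{n,k}|\to0$ and $\sum_ku_{n,k}^2\to\sum_{h,h'}y_hy_{h'}\Gamma(t_h,t_{h'})$.
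\end{proposition}

\subsection{No root on the critical line}
\begin{proof}[Proof of Proposition~\ref{prop:fdd} for $\Lambda_c=\emptyset$]
Here $\Lambda_*=\Lambda$. Interchanging the sums in~\eqref{eq:dec}, we get $T_n=\sum_{k\ge1}g_{n,k}\Delta_k+O(n^\kappa)$, with the real coefficients
\[
g_{n,k}=\mathbf 1_{\{k\le n\}}\Big(1+\sum_{j=k}^{n-1}\rho_{j,k}\Big)-\sum_{\lambda\in\Lambda}c_\lambda w_k(\lambda)\eta_{n\wedge k}(\lambda).
\]
Choose $\kappa'>1/2$ smaller than every $\re b(\lambda)$. By~\eqref{eq:rho}, Potter's bounds and the limit $w_n(\lambda)\eta_n(\lambda)\to(\gamma+1)/b(\lambda)$,
\begin{equation}\label{eq:gbd}
|g_{n,k}|\le C\min\{(n/k)^\kappa,(n/k)^{\kappa'}\}.
\end{equation}
Let $k/n\to x\in(0,\infty)\setminus\{1\}$. If $x<1$, then $n\rho_{\floor{ny},k}$ is uniformly bounded for $k/n\le y\le1$. For almost every $y\in(x,1)$, it tends to $(\gamma+1)x^\gamma y^{-\gamma-1}r_0((x/y)^{\gamma+1})$. Integrating in $y$ and substituting $v=(x/y)^{\gamma+1}$, we find that $g_{n,k}\to G(x)$, where
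\[
G(x)=\mathbf 1_{\{x<1\}}\Big(1+\int_{x^{\gamma+1}}^1v^{-1/(\gamma+1)}r_0(v)\,dv\Big)-\sum_{\lambda\in\Lambda}\frac{(\gamma+1)c_\lambda}{b(\lambda)}(x\vee1)^{-b(\lambda)}.
\]
By~\eqref{eq:gbd} and dominated convergence,
\begin{equation}\label{eq:cov}
\frac1n\sum_kg_{\floor{ns},k}\,g_{\floor{nt},k}\to\int_0^\infty G(x/s)G(x/t)\,dx.
\end{equation}
For $\re z=\theta_c$, Fubini's theorem, the relation $b(z)-b(\lambda)=(\gamma+1)(z-\lambda)$ and~\eqref{eq:r0} give
\[
\widehat G(b(z))=\frac1{b(z)}\Big(1+\widehat{r_0}(z)+\sum_{\lambda\in\Lambda}\frac{c_\lambda}{z-\lambda}\Big)=\frac1{b(z)(1-a\Phi(z))}.
\]
So, by Plancherel's theorem on the line $\re b(z)=1/2$, the limit in~\eqref{eq:cov} is $\Gamma(s,t)$. We take $u_{n,k}=n^{-1/2}\sum_hy_hg_{\floor{nt_h},k}$, which is $O(n^{\kappa-1/2})$ uniformly in $k$.
\end{proof}

\subsection{Roots on the critical line}
\begin{proof}[Proof of Proposition~\ref{prop:fdd} for $\Lambda_c\ne\emptyset$]
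By~\eqref{eq:bounds}, the terms of~\eqref{eq:dec} which do not come from $\Lambda_c$ sum to $O(\sqrt n)=o(\sigma_n)$ in $L^2$. Fix $\lambda\in\Lambda_c$, $t>0$ and a small $\epsilon>0$. Uniformly in $\epsilon n\le j\le nt$, Lemma~\ref{lem:orth} gives
\[
\|N_j(\lambda)-N_n(\lambda)\|_2^2=O(n|w_n(\lambda)|^2)=o(\tilde v_n^2).
\]
By~\eqref{eq:bounds} and Karamata's theorem, $\sum_{j<\epsilon n}\|\nu_j^{\lambda-1}(N_j(\lambda)-N_n(\lambda))\|_2\le C\sqrt\epsilon\,\sigma_n$ for large $n$, with $C$ free of $\epsilon$. So we may replace $N_j(\lambda)$ by $N_n(\lambda)$. Up to an error which vanishes in $L^2$,
\[
\frac{T_{\floor{nt}}}{\sigma_n}=\sum_{\lambda\in\Lambda_c}\frac{c_\lambda t^{b(\lambda)}}{b(\lambda)}\,\nu_n^{i\im\lambda}\,\frac{N_n(\lambda)}{\tilde v_n}.
\]
With $J_n$ as in Lemma~\ref{lem:orth}, we have $N_n(\lambda)=\pm\sum_{k\in J_n}w_k(\lambda)\Delta_k+o(\tilde v_n)$, the sign being $+$ exactly when $\{v_n\}$ is unbounded. We therefore take
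\[
u_{n,k}=\pm\frac{\mathbf 1_{\{k\in J_n\}}}{\tilde v_n}\sum_{\lambda\in\Lambda_c}B_\lambda\nu_n^{i\im\lambda}w_k(\lambda),\qquad B_\lambda=\frac{c_\lambda}{b(\lambda)}\sum_hy_ht_h^{b(\lambda)}.
\]
These numbers are real, as $\Lambda_c$ is closed under conjugation. Lemma~\ref{lem:orth} gives $\sup_k|u_{n,k}|\to0$ and $\sum_k|u_{n,k}|^2\to\sum_\lambda|B_\lambda|^2$, which is the required limit.
\end{proof}

\subsection{Tightness}
\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Proposition~\ref{prop:fdd} and Lemma~\ref{lem:clt} give the convergence of the finite dimensional distributions and of the second moment. For tightness, we use~\eqref{eq:dec} on an interval $[0,t_0]$. By Burkholder's inequality, $\E(L_n-L_m)^4\le C(n-m)^2$. So the linear interpolations of $L_{\floor{n\cdot}}/\sigma_n$ are tight in $C([0,t_0])$. Next, with $Q_0=0$ and $q_n(s)=nQ_{\floor{ns}}/\sigma_n$,
\[
\frac1{\sigma_n}\sum_{j<\floor{nt}}Q_j=\int_0^{\floor{nt}/n}q_n(s)\,ds.
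\]
By~\eqref{eq:max} and Potter's bounds, $\|q_n(s)\|_2\le Cs^{-3/5}$ on $(0,t_0]$. Hence $\sup_n\E\int_0^{t_0}|q_n|^{3/2}<\infty$. By H\"older's inequality, the $\frac13$-H\"older seminorms of the processes $t\mapsto\int_0^tq_n$ are bounded in probability, so these processes are also tight in $C([0,t_0])$. The error $O(n^\kappa)/\sigma_n$ vanishes uniformly. Thus $T_{\floor{n\cdot}}/\sigma_n$ is tight and has only continuous limits.
\end{proof}

\section{Recurrence and the Number of Zeros}\label{sec:rec}
\begin{proof}[Proof of Theorem~\ref{thm:rec}]
(a) If $a>0$ and $\Lambda_*\ne\emptyset$, then Lemma~\ref{lem:roots} and Theorem~\ref{thm:as} show that $S_n/(n\nu_n^{\theta-1})$ has a nonzero limit. In the other cases, it suffices to show that the walk is unbounded in both directions.

Let $a<0$ and $\Lambda_*\ne\emptyset$. The real trigonometric polynomial
\[
P(x)=\sum_{\lambda\in\Lambda,\ \re\lambda=\theta}\frac{W_\lambda}{b(\lambda)}e^{ix\im\lambda}
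\]
has no constant term and is almost surely nonzero. Its long run mean is thus zero and that of $P^2$ is positive. As $P$ is bounded, this forces $\liminf_{x\to\infty}P(x)<0<\limsup_{x\to\infty}P(x)$. The same holds along $x=\log\nu_n$, which tends to infinity with vanishing increments. Now apply Theorem~\ref{thm:as}(a).

Let $\Lambda_*=\emptyset$, so that $S_n=T_n$. For fixed $l$, we may set $u_{n,k}=0$ for $k\le l$ in Proposition~\ref{prop:fdd}. Then Lemma~\ref{lem:clt} gives
\[
\PP(B\cap\{S_n>\sigma_n\})\to\PP(B)\,\PP(\mathcal G(1)>1)
\]
for all $B\in\F_l$, and by approximation for all $B\in\sigma(X_1,X_2,\dots)$. For $B=\{\sup_nS_n<\infty\}$, the left side tends to $0$, so $\PP(B)=0$. The infimum is treated in the same way.

(b) Let $\lambda,\bar\lambda$ be the dominant pair. Put $H=b(\theta)\in(1/2,1)$, $d_n=\nu_n^{\theta-1}=n^{H-1+o(1)}$ and $\chi_n=W_\lambda\nu_n^{i\im\lambda}$. The proof of~\eqref{eq:bounds} shows that, up to $O(\sigma_n/n)$, the variable $Q_n$ is a linear form in the $\Delta_k$ whose squared coefficients sum to $O(\sigma_n^2/n^2)$. By Azuma's inequality and the Borel--Cantelli lemma, $|Q_n|\le\sigma_n(\log n)/n=o(d_n)$ eventually. So~\eqref{eq:drift} and Theorem~\ref{thm:as} give, almost surely,
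\[
D_n=2d_n(\re\chi_n+o(1)),\qquad S_n=2nd_n\big(\re(\chi_n/b(\lambda))+o(1)\big).
\]
Since $|\chi_n|=|W_\lambda|>0$ and $b(\lambda)\notin\mathbb R$, the two real parts cannot be small together. Hence there are random $c_0,C_0\in(0,\infty)$ such that, for all large $k$:
\begin{enumerate}[label=(\roman*)]
\item the walk has a zero in $[k,C_0k]$, and $|D_j|\le C_0d_k$ for all $j\ge k$;
\item if $S_k=0$, then $D_j$ has constant sign and $|D_j|\ge c_0d_k$ for $k\le j\le(1+c_0)k$.
\end{enumerate}
Fix $0<\epsilon<(1-H)/2$.

\emph{Upper bound.} For $k\ge2$ and $\iota\in\{-1,1\}$, put $h=k^{H-1-\epsilon}$, $\varrho=(1-h)/(1+h)$ and $\tau=\inf\{j\ge k:\iota D_j<h\}$. Then $(\varrho^{\iota S_{j\wedge\tau}})_{j\ge k}$ is a positive supermartingale. From a zero in $[k,\tau)$, the walk steps to $\iota$ with conditional probability at least $1/2$. It then returns to $0$ before $\tau$ with conditional probability at most $\varrho\le1-h$. So there are more than $m$ zeros in $[k,\tau)$ with probability at most $(1-h/2)^m$. For $m=\lceil k^{1-H+2\epsilon}\rceil$, this is summable in $k$. By (ii), for every large zero $k$, the interval $[k,(1+c_0)k]$ thus contains at most $\lceil k^{1-H+2\epsilon}\rceil$ zeros. The large zeros up to time $n$ are covered by a random multiple of $\log n$ such intervals. Hence their number is eventually at most $n^{1-H+3\epsilon}$.

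\emph{Lower bound.} For $k=2^l$, let $\tau$ now be the first zero at or after $k$. Put $h=k^{H-1+\epsilon}$ and $m=\floor{k^{2-2H-3\epsilon}}\le k$. Let $\widetilde X_j=X_{\tau+j}$ as long as $|D_\tau|,\dots,|D_{\tau+j-1}|\le h$, and let the later $\widetilde X_j$ be independent fair signs. Given its predecessors, each $\widetilde X_j$ has mean at most $h$ in modulus. By the chain rule, the relative entropy of $(\widetilde X_j)_{j\le m}$ with respect to fair signs is at most $mh^2\le k^{-\epsilon}$. By Pinsker's inequality, the total variation distance is at most $k^{-\epsilon/2}$. A simple random walk makes at most $x$ returns to $0$ in $m$ steps with probability at most $C(x+1)/\sqrt m$; see~\cite[Chapter III]{Feller}. So the partial sums of $(\widetilde X_j)_{j\le m}$ have at least $k^{1-H-2\epsilon}$ zeros, except with probability $O(k^{-\epsilon/2})$, which is summable in $l$. By (i), for large $l$, we have $\widetilde X_j=X_{\tau+j}$ for all $j$, and $\tau+m\le(C_0+1)k$. Hence the number of zeros up to time $n$ is eventually at least $n^{1-H-3\epsilon}$.
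\end{proof}

\section{The Alzheimer Random Walk and Some Further Examples}\label{sec:ex}
\subsection{The roots for the ARW}
\begin{proof}[Proof of Corollary~\ref{cor}]
Since $m_n=fn+O(1)$, condition~\eqref{eq:profile} holds with $\nu_n=n$ and $\varphi=f^{-1}\mathbf 1_{(0,f)}$. Thus $\theta_c=1/2$, $b(z)=z$, $v_n^2\sim\log n$ and $\Phi(z)=f^{z-1}/z$. The equation $a\Phi(z)=1$ is~\eqref{eq:alz}. As $\Phi'/\Phi=-\ell-1/z$ does not vanish for $\re z>0$, Assumption~\ref{ass} holds, and $c_\lambda/b(\lambda)=1/(1+\ell\lambda)$.

If $a=0$, then $\Lambda=\emptyset$. Otherwise, write~\eqref{eq:alz} as $fze^{\ell z}=a$. A point $z=x+iy$, with $x>0$ and $y\ge0$, is a root exactly when
\[
\ell y+\arctan(y/x)=j\pi\qquad\text{and}\qquad fe^{\ell x}\sqrt{x^2+y^2}=|a|
\]
for an integer $j\ge0$ with $(-1)^ja>0$. The first equation has a unique solution $y_j(x)\ge0$. It is continuous and nondecreasing in $x$, is strictly increasing in $j$, and satisfies $y_0\equiv0$ and $y_j(1/2)=\omega_j$. Hence $h_j(x)=fe^{\ell x}(x^2+y_j(x)^2)^{1/2}$ increases continuously and strictly to infinity in $x$, is strictly increasing in $j$, and has $h_j(1/2)=a_j$.

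So an index $j$ of the right parity gives a root in $\Lambda$ exactly when $|a|\ge a_j$, and this root is in $\Lambda_c$ exactly when $|a|=a_j$. The real parts of these roots decrease strictly with $j$. The dominant index is $j=0$, with one real root, for $a>0$, and $j=1$, with one nonreal pair, for $a<0$. Since $\omega_1\in(\pi/(2\ell),\pi/\ell)$ increases with $f$, the number $a_1$ increases from $0$ to $\infty$, which defines $f_*$.

Parts (b)--(d) now follow from Theorem~\ref{thm:weak}, with $T_n=S_n$. That theorem also gives $H=1/2$ in these cases, where $\delta\le1/2$. Parts (a) and (e) and the recurrence statement follow from Theorems~\ref{thm:as} and~\ref{thm:rec}. In (e), we have $Ae^{i\Theta}=2W_\lambda/\lambda$ with $\lambda=\theta+i\omega$. By Theorem~\ref{thm:as}(b) and compactness, $\inf_{|\zeta|=1}\E(\re(\zeta W_\lambda))^2>0$. So, in both (a) and (e), the $L^2$ convergence makes $\E S_n^2$ comparable to $n^{2\theta}$ for large $n$, and $H=\theta=\delta$.
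\end{proof}

\subsection{Other profiles and memory sequences}
The first example shows that log-periodic superdiffusion cannot occur if the profile never favors the earlier of two epochs.

\begin{example}[Nondecreasing profiles]
Let $\varphi$ be nondecreasing on $(0,1)$, and let $x,y>0$. The function $\psi(s)=e^{-xs}\varphi(e^{-s})$ is nonincreasing on $(0,\infty)$, strictly so where it is positive. Pairing consecutive half periods of the sine gives
\[
-\im\Phi(x+iy)=\int_0^\infty\psi(s)\sin(ys)\,ds>0.
\]
So all roots are real, hence simple, and the only transition is at $a=1/\Phi(\theta_c)$. For $\varphi\equiv1$, this is the critical value $\theta_c$ of~\cite{MM}. For $\mu_n\equiv1$ and $\varphi=c^{-1}\mathbf 1_{(1-c,1)}$, it is $p=(3+\sqrt{1-c})/4$, the critical value of~\cite{HX}. To the main theorem of~\cite{HX}, our results add process convergence, the nonvanishing of the superdiffusive limit, the fluctuations around it and the recurrence classification.
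\end{example}

The second example shows that the critical dichotomy of~\cite{MM} has a log-periodic counterpart.

\begin{example}[Slowly varying memory on the lower critical curve]\label{ex:log}
Let $\mu_n=(\log(n+1))^q$, and let $\pi_n(k)$ be proportional to $\mu_k$ on $\{k:\nu_{k-1}<f\nu_n\}$. Then~\eqref{eq:profile} holds with $\gamma=0$ and the profile of the ARW. Take $f\le f_*$ and $p=p_-$, so that $\Lambda=\{1/2\pm i\omega_1\}$. Since $\mu_k^2/\nu_k\sim(\log k)^q/k$, Theorems~\ref{thm:as} and~\ref{thm:weak} give Table~\ref{tab}. In the first two rows, the limit is the process in Corollary~\ref{cor}(d). In the last row, the normalized walk is $A\cos(\omega_1\log\nu_n+\Theta)+o(1)$, with $A>0$.
\end{example}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Exponent}&$\boldsymbol{\{v_n\}}$&\textbf{Convergence}&\textbf{Normalization}\\
\hline\hline
$q>-1$&unbounded&weak&$(n\log n/(q+1))^{1/2}$\\ \hline
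$q=-1$&unbounded&weak&$(n\log n\log\log n)^{1/2}$\\ \hline
$q<-1$&bounded&almost sure and $L^2$&$(n(\log n)^{-q})^{1/2}$\\ \hline
\end{tabular}
\caption{The walks of Example~\ref{ex:log}}\label{tab}
\end{table}

The decay of $\Phi$ was essential in Lemma~\ref{lem:res}. It fails for the deterministic recollection $\beta_{n+1}=\lceil fn\rceil$, whose characteristic equation $af^{z-1}=1$ has infinitely many roots on one vertical line.

\begin{open}
Find the analogues of Theorems~\ref{thm:as} and~\ref{thm:weak} for profiles with a singular part.
\end{open}

\appendix
\section{}
We prove here the two lemmas on deterministic sequences used above.

\begin{lemma}\label{lem:w}
Let $\re z<1$. Then $w_n(z)\ne0$ for all $n$, and $w_n(z)\sim\mu_n\nu_n^{-z}\sim(\gamma+1)\nu_n^{1-z}/n$. Also, $w_{\floor{nt}}(z)/w_n(z)\to t^{-b(z)}$ locally uniformly in $t>0$. If $\re z\ge\theta_c$, then $\eta_{\floor{nt}}(z)\sim n\nu_n^{z-1}t^{b(z)}/b(z)$ for every $t>0$.
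\end{lemma}
\begin{proof}
The number $(1-z)w_n(z)=\nu_n^{1-z}-\nu_{n-1}^{1-z}$ is a difference of two numbers of different moduli. Karamata's theorem gives $n\mu_n/\nu_n\to\gamma+1$, so $s/\nu_n\to1$ uniformly for $s\in I_n$. Also, $\nu_{\floor{nt}}/\nu_n\to t^{\gamma+1}$ locally uniformly. The claims on $w_n$ follow. Finally, $n^{-1}\sum_{j<\floor{nt}}(\nu_j/\nu_n)^{z-1}\to\int_0^ts^{b(z)-1}\,ds$ by dominated convergence, which Potter's bounds justify since $\re b(z)>0$.
\end{proof}

\begin{lemma}\label{lem:orth}
Let $J_n=\{1,\dots,n\}$ if $\{v_n\}$ is unbounded, and $J_n=\{n+1,n+2,\dots\}$ otherwise. Let $\re z=\re z'=\theta_c$. Then $\{\tilde v_n\}$ is slowly varying, $n|w_n(z)|^2=o(\tilde v_n^2)$, $\sup_{k\in J_n}|w_k(z)|=o(\tilde v_n)$ and
\[
\frac1{\tilde v_n^2}\sum_{k\in J_n}w_k(z)\overline{w_k(z')}\to\mathbf 1_{\{z=z'\}}.
\]
\end{lemma}
\begin{proof}
The sequence $|w_k(z)|^2\sim\mu_k^2\nu_k^{-2\theta_c}$ is regularly varying of index $-1$. So the first two claims are~\cite[Propositions 1.5.9a, 1.5.9b]{BGT}. The supremum is $O(1)$ for unbounded $\{v_n\}$ and $O(|w_n(z)|)$ otherwise, which gives the third. The last claim is clear for $z=z'$.

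For $z\ne z'$, put $h_k=w_k(z)\overline{w_k(z')}$, $y=(\gamma+1)\im(z-z')$ and $q=e^{2\pi/|y|}$. Then $h_{\floor{nt}}/h_n\to t^{-1-iy}$ locally uniformly, and $\int_1^qt^{-1-iy}\,dt=0$. Hence
\[
\sum_{q^l<k\le q^{l+1}}h_k=o\Big(\sum_{q^l<k\le q^{l+1}}|h_k|\Big)\qquad(l\to\infty).
\]
So the blocks contained in $J_n$ contribute $o(\tilde v_n^2)$. The block cut by $n$ contributes $O(n|h_n|)=o(\tilde v_n^2)$, and the term $k=1$, if present, is negligible.
\end{proof}

\end{document}
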